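\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Hom}{{\rm Hom}\,}
\newcommand{\End}{{\rm End}\,}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CE}{\mathcal{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf On Li's classification of certain integrable modules\\[4pt]
for affine Lie algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short and elementary proof of H.~Li's theorem that the
irreducible integrable modules in his category $\CC$, for an untwisted
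affine Lie algebra, are the tensor products of an irreducible integrable
highest weight module and a finite-dimensional irreducible evaluation
module. Given such a module $V$, we find the evaluation factor $E$ by
linear algebra, and we write down a singular vector in $\Hom(E,V)$ which
generates the other factor. The condition defining $\CC$ is needed for
only one nonzero vector of $V$.
\end{abstract}

\baselineskip=16pt

\section{Introduction}

Let $\hat{\g}$ be the untwisted affine Lie algebra, with no derivation
adjoined, of a finite-dimensional complex simple Lie algebra $\g$.
Two families of irreducible integrable $\hat{\g}$-modules are classical:
the integrable highest weight modules $W$ (see \cite{K}) and the
finite-dimensional evaluation modules
$E=U_{1}(z_{1})\otimes\cdots\otimes U_{r}(z_{r})$
(see \cite{C}, \cite{CP1}). Chari and Pressley \cite{CP2} discovered that
$W\otimes E$ is again irreducible. Li \cite{Li} then found an intrinsic
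description of these tensor products. He introduced the category $\CC$ of
modules on which the generating functions $a(x)$, $a\in\g$, become lower
truncated after multiplication by a fixed nonzero polynomial. His main
theorem (\cite{Li}, Theorem 3.22) says that the modules $W\otimes E$
exhaust the irreducible integrable objects of $\CC$.

The proof in \cite{Li} uses formal calculus to split the action of
$\hat{\g}$ into two commuting actions, which are then shown to be
integrable. The first action is restricted. It is handled by a theorem of
Dong, Li and Mason \cite{DLM}, which rests on Kac's complete reducibility
theorem. The second action belongs to a category $\CE$, whose irreducible
integrable objects are classified separately. Finally the two answers are
combined through the module theory of tensor products of associative
algebras. This method was carried over to twisted affine algebras in
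\cite{GF} and to toroidal algebras in \cite{GTW}.

The earlier work closest in method to ours is that of Guo and Zhao
\cite{GZ}. They solve a different problem: for the affine algebra with its
derivation, they classify the irreducible modules on which the positive
root vectors act locally finitely. To do so they find a finite-dimensional
submodule for the positive part of the algebra, determine the irreducible
modules which can occur in it by a study of radicals, and describe the
submodules of certain tensor products. We share with them the idea of
starting from a finite-dimensional submodule, and our Lemma \ref{lsub} is a
special case of one of their results.

In this paper, we prove Li's theorem, together with its converse, by means
of two observations. The first is that if $\g\otimes f\C[t]$ kills a nonzero
vector of an integrable module $V$, then the polynomial $f$ may be taken to
have simple roots, just because commuting locally nilpotent operators,
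finite in number, have a common null vector. The root $0$ is treated like
every other root, so this one step does the work of both classifications
used in \cite{Li}, and it needs no radicals. It yields a
$\g\otimes\C[t]$-submodule $U_{0}(0)\otimes E$ of $V$. The second
observation is that, for a highest weight vector $u_{0}$ of $U_{0}$, the map
$u\mapsto u_{0}\otimes u$ is a singular vector of the integrable module
$\Hom(E,V)$. It generates the required module $W$, and the isomorphism
$W\otimes E\rightarrow V$ is simply $\psi\otimes u\mapsto\psi(u)$.

No formal calculus, induced modules or complete reducibility theorems enter
the argument. Apart from the root decomposition of $\g$ and the PBW theorem,
we use only the three textbook facts in Remark \ref{rfacts}. The
classifications of irreducible modules which serve as input in \cite{Li}
come out as a corollary.

The paper has two further sections. Section 2 contains the definitions and
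two known lemmas, with their proofs. Section 3 contains the classification.
Statements in \cite{Li} and \cite{GZ} are numbered as in the arXiv versions.

\section{The category $\CC$ and evaluation modules}

In this section we fix notation, express the definition of $\CC$ in terms
of polynomial ideals, and prove two elementary lemmas.

Fix a Cartan subalgebra $\h$ of $\g$ and a set of positive roots, and let
$\g_{+}$ be the sum of the positive root spaces. The affine algebra is
$\hat{\g}=\g\otimes\C[t,t^{-1}]\oplus\C{\bf k}$, where ${\bf k}$ is central
and, with $a(n)=a\otimes t^{n}$ and $\langle\cdot,\cdot\rangle$ the
normalized Killing form,
\begin{equation}
[a(m),b(n)]=[a,b](m+n)+m\langle a,b\rangle\delta_{m+n,0}{\bf k}.
\end{equation}
We identify $a\in\g$ with $a(0)$. The central term vanishes for
$m,n\ge 0$, so $\g[t]=\g\otimes\C[t]$ is a subalgebra. For a nonzero
polynomial $f\in\C[t]$ and a $\hat{\g}$-module $V$, set
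\begin{equation}
I_{f}=\g\otimes f\C[t],\qquad
\Omega_{f}(V)=\{v\in V\;|\;I_{f}v=0\}.
\end{equation}
Since $I_{f}$ is an ideal of $\g[t]$, the space $\Omega_{f}(V)$ is a
$\g[t]$-submodule of $V$.

\begin{de}[\cite{Li}]
Write $a(x)=\sum_{n\in\Z}a(n)x^{-n-1}$. A $\hat{\g}$-module $V$ belongs to
$\CC$ if, for some nonzero polynomial $p$, we have $p(x)a(x)v\in V((x))$ for
all $a\in\g$ and $v\in V$. It is {\em restricted}, or belongs to $\CR$, if
one can take $p=1$. It belongs to $\CE$ if $p$ can be chosen so that all the
series $p(x)a(x)v$ vanish.
\end{de}

The coefficient of $x^{-n-1}$ in $p(x)a(x)$ is $a\otimes t^{n}p(t)$. As $\g$
is finite-dimensional, the condition defining $\CC$ therefore reads
\begin{equation}\label{eC}
V=\bigcup_{N\ge 0}\Omega_{t^{N}p}(V).
\end{equation}

A {\em singular vector} is a nonzero eigenvector of $\h\oplus\C{\bf k}$
killed by $\g_{+}$ and $I_{t}$, and a {\em highest weight module} is a module
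generated by a singular vector $w$. Such a module is restricted: it is
spanned by the vectors $b_{1}(-n_{1})\cdots b_{s}(-n_{s})w$ with
$b_{i}\in\g$, $n_{i}\ge 0$, and $I_{t^{N}}$ kills this vector when
$N>n_{1}+\cdots+n_{s}$. As in \cite{Li}, we call a module {\em integrable} if
$a(n)$ is locally nilpotent on it for every root vector $a\in\g$ and every
$n\in\Z$.

For a $\g$-module $U$ and a nonzero $z\in\C$, let $U(z)$ be the
$\hat{\g}$-module $U$ on which $a\otimes q(t)$ acts as $q(z)a$ and ${\bf k}$
acts as zero. For $z=0$ the same rule defines a $\g[t]$-module $U(0)$.
From now on, an {\em evaluation module} means a $\hat{\g}$-module
\begin{equation}\label{eE}
E=U_{1}(z_{1})\otimes\cdots\otimes U_{r}(z_{r}),
\end{equation}
where the $U_{i}$ are finite-dimensional irreducible $\g$-modules, possibly
trivial, and the $z_{i}$ are distinct and nonzero. For $r=0$ this is the
trivial module $\C$. The module $E$ is integrable, because for a root vector
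$a$ the operator $a(n)$ shifts the finitely many $\h$-weights of $E$ by a
root.

For any $\hat{\g}$-module $V$, the space $\Hom(E,V)$ of all linear maps is a
$\hat{\g}$-module under
\begin{equation}\label{ehom}
(y\psi)(u)=y(\psi(u))-\psi(yu)
\qquad (y\in\hat{\g},\ \psi\in\Hom(E,V),\ u\in E).
\end{equation}
A finite sum of commuting locally nilpotent operators is locally nilpotent.
Since $E$ is finite-dimensional and integrable, it follows that
$V\otimes E$ and $\Hom(E,V)$ are integrable whenever $V$ is.

\begin{rem}\label{rfacts}
We shall use the following standard facts. For the first two see
\cite{E}, Sections 3.10 and 3.2.
\begin{enumerate}
\item[(a)] The finite-dimensional irreducible modules for $\g^{\oplus s}$ are
precisely the outer tensor products of $s$ finite-dimensional irreducible
$\g$-modules.
\item[(b)] (Burnside) If $E$ is a finite-dimensional irreducible module for a
unital complex associative algebra $A$, then $A\rightarrow\End E$ is onto.
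\item[(c)] (Schur--Dixmier) The element ${\bf k}$ acts as a scalar on every
irreducible $\hat{\g}$-module $V$. Indeed, otherwise all ${\bf k}-c$ with
$c\in\C$ would be invertible on $V$. Then $V$ would be a vector space over
the field of rational functions in ${\bf k}$, although it has countable
dimension over $\C$.
\end{enumerate}
\end{rem}

The first lemma, with its proof, comes from \cite{DLM}, Lemma 3.6 and
\cite{Li}, Lemma 3.19.

\begin{lem}\label{lbasis}
Let $V$ be an integrable $\hat{\g}$-module. Then $\g$ has a basis
$a_{1},\dots,a_{d}$ such that $a_{i}\otimes q$ is locally nilpotent on $V$
for all $i$ and all $q\in\C[t]$.
\end{lem}

\begin{proof}
Every root vector $a$ has the required property, since the operators $a(n)$,
$n\ge 0$, commute. For a positive root $\alpha$, let
$e_{\alpha},h_{\alpha},e_{-\alpha}$ be the usual $\mathfrak{sl}_{2}$-triple.
As $e_{\alpha}$ is locally nilpotent on $V$, we have on $V$
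$$
\exp(e_{\alpha})\,(e_{-\alpha}\otimes q)\,\exp(-e_{\alpha})
=\bigl(\exp({\rm ad}\,e_{\alpha})e_{-\alpha}\bigr)\otimes q
=(e_{-\alpha}+h_{\alpha}-e_{\alpha})\otimes q.
$$
Hence $e_{-\alpha}+h_{\alpha}-e_{\alpha}$ has the property too. These
elements and the root vectors span $\g$, so they contain a basis.
\end{proof}

The second lemma is a special case of \cite{GZ}, Theorem 3.3, proved in the
same way (cf.\ \cite{CP2}).

\begin{lem}\label{lsub}
Let $W$ be a restricted $\hat{\g}$-module and $E$ an evaluation module. Every
nonzero submodule $M$ of $W\otimes E$ contains $w\otimes E$ for some nonzero
$w\in W$.
\end{lem}

\begin{proof}
Take $m=\sum_{i}w_{i}\otimes u_{i}\in M$, where the $u_{i}$ form a basis of
$E$ and $w_{1}\ne 0$. Choose $N$ such that $I_{t^{N}}$ kills all the $w_{i}$.
Then $ym=\sum_{i}w_{i}\otimes yu_{i}$ for every $y$ in the enveloping algebra
$U(I_{t^{N}})$. By interpolation, evaluation at the distinct nonzero points
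$z_{1},\dots,z_{r}$ maps $I_{t^{N}}$ onto $\g^{\oplus r}$. By Remark
\ref{rfacts}(a) and (b), for each $u\in E$ we can therefore choose $y$ with
$yu_{1}=u$ and $yu_{i}=0$ for $i\ne 1$. Thus $w_{1}\otimes u=ym\in M$.
\end{proof}

\section{Classification of the irreducible integrable modules in $\CC$}

In this section we construct the two tensor factors, beginning with the
evaluation factor. The key step is the removal of multiple roots.

\begin{lem}\label{lroot}
Let $V$ be an integrable $\hat{\g}$-module and $f$ a nonzero polynomial with
$\Omega_{f}(V)\ne 0$. If $z\in\C$ is a multiple root of $f$ and $q=f/(t-z)$,
then $\Omega_{q}(V)\ne 0$.
\end{lem}

\begin{proof}
Since $f$ divides $q^{2}$, we have $[\g\otimes q,\g\otimes q]\subset I_{f}$.
So the locally nilpotent operators $a_{1}\otimes q,\dots,a_{d}\otimes q$ of
Lemma \ref{lbasis} commute on $\Omega_{f}(V)$. They therefore have a common
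null vector $v\ne 0$ in $\Omega_{f}(V)$: pass to the kernel of the first,
which is nonzero and stable under the others, and repeat. As
$I_{q}=\g\otimes q+I_{f}$, we get $v\in\Omega_{q}(V)$.
\end{proof}

\begin{prop}\label{pfinite}
Let $V$ and $f$ be as in Lemma \ref{lroot}, and let $z_{1},\dots,z_{r}$ be
the distinct nonzero roots of $f$. Then $V$ has a $\g[t]$-submodule
isomorphic to
$$U_{0}(0)\otimes U_{1}(z_{1})\otimes\cdots\otimes U_{r}(z_{r}),$$
where $U_{0},\dots,U_{r}$ are finite-dimensional irreducible $\g$-modules.
\end{prop}

\begin{proof}
We have $\Omega_{f}(V)\subset\Omega_{tf}(V)$. Replacing $f$ by $tf$ and
applying Lemma \ref{lroot} repeatedly, we may assume that
$f=t(t-z_{1})\cdots(t-z_{r})$. Then $\Omega_{f}(V)$ is a nonzero module for
$\g[t]/I_{f}$, and evaluation at $0,z_{1},\dots,z_{r}$ identifies this Lie
algebra with $\g^{\oplus(r+1)}$.

List the elements $a_{i}\otimes t^{j}$ ($1\le i\le d$, $0\le j\le r$) as
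$y_{1},\dots,y_{s}$. They are locally nilpotent on $V$ and give a basis of
$\g[t]/I_{f}$. By the PBW theorem, the $\g[t]$-submodule generated by a
nonzero $v\in\Omega_{f}(V)$ is $\C[y_{1}]\cdots\C[y_{s}]v$. It is
finite-dimensional, because each $\C[y_{j}]$ takes finite-dimensional
subspaces to finite-dimensional subspaces. So it contains an irreducible
submodule, which has the stated form by Remark \ref{rfacts}(a).
\end{proof}

We come to the main theorem. The implication
(i)\,$\Rightarrow$\,(iii) is Theorem 3.22 of \cite{Li}, and the
irreducibility in (iii)\,$\Rightarrow$\,(i) is the theorem of Chari and
Pressley \cite{CP2}.

\begin{thm}\label{tmain}
For a $\hat{\g}$-module $V$ the following are equivalent:
\begin{enumerate}
\item[\rm (i)] $V$ is irreducible, integrable, and belongs to $\CC$.
\item[\rm (ii)] $V$ is irreducible, integrable, and $\Omega_{f}(V)\ne 0$ for
some nonzero polynomial $f$.
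\item[\rm (iii)] $V\cong W\otimes U_{1}(z_{1})\otimes\cdots\otimes
U_{r}(z_{r})$ for an irreducible integrable highest weight module $W$,
finite-dimensional irreducible $\g$-modules $U_{i}$, and distinct nonzero
complex numbers $z_{i}$.
\end{enumerate}
Given $f$ as in {\rm (ii)}, one can take the $z_{i}$ to be its distinct
nonzero roots.
\end{thm}

\begin{proof}
(i)\,$\Rightarrow$\,(ii) is immediate from (\ref{eC}).

(ii)\,$\Rightarrow$\,(iii). By Proposition \ref{pfinite}, $V$ has a
$\g[t]$-submodule $U_{0}(0)\otimes E$, with $E$ an evaluation module
(\ref{eE}) at the nonzero roots of $f$. Let $u_{0}$ be a highest weight
vector of $U_{0}$ and define
$$\phi\in\Hom(E,V),\qquad \phi(u)=u_{0}\otimes u.$$
For $y=a\otimes q\in\g[t]$ and $u\in E$, formula (\ref{ehom}) gives
\begin{equation}
(y\phi)(u)=y(u_{0}\otimes u)-u_{0}\otimes yu=q(0)\,(au_{0})\otimes u.
\end{equation}
Thus $\phi$ is an $\h$-eigenvector killed by $\g_{+}$ and $I_{t}$. Also,
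${\bf k}$ acts as a scalar on $V$ by Remark \ref{rfacts}(c), hence on
$\Hom(E,V)$. So $\phi$ is a singular vector of the integrable module
$\Hom(E,V)$, and $W=U(\hat{\g})\phi$ is an integrable highest weight module.

By (\ref{ehom}), the map
\begin{equation}
W\otimes E\rightarrow V,\qquad \psi\otimes u\mapsto\psi(u)
\end{equation}
is a $\hat{\g}$-module homomorphism. It is nonzero, so it is onto. If its
kernel were nonzero, then by Lemma \ref{lsub} the kernel would contain
$\psi\otimes E$ for some nonzero $\psi\in W$. This would mean that
$\psi(E)=0$, which is absurd. Hence $V\cong W\otimes E$. Finally, $W$ is
irreducible, since a nonzero proper submodule $W'$ of $W$ would give a
nonzero proper submodule $W'\otimes E$ of $W\otimes E$.

(iii)\,$\Rightarrow$\,(i). Let $V=W\otimes E$, with $E$ as in (\ref{eE}). We
saw in Section 2 that $V$ is integrable. For $p=(t-z_{1})\cdots(t-z_{r})$ we
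have $I_{p}E=0$, and $W$ is restricted, so (\ref{eC}) holds. Let $M$ be a
nonzero submodule of $V$. The space
$W'=\{w\in W\;|\;w\otimes E\subset M\}$ is nonzero by Lemma \ref{lsub}. It is
a submodule of $W$, because
$yw\otimes u=y(w\otimes u)-w\otimes yu$ for $y\in\hat{\g}$. Therefore $W'=W$
and $M=V$.
\end{proof}

The two special cases on which the original proof was built
(\cite{DLM}; \cite{Li}, Proposition 3.21) now follow.

\begin{coro}
Let $V$ be an irreducible integrable $\hat{\g}$-module. If $V$ belongs to
$\CR$, it is a highest weight module. If $V$ belongs to $\CE$, it is
isomorphic to an evaluation module.
\end{coro}

\begin{proof}
In the first case we can take $f=t^{N}$ in Theorem \ref{tmain}, so that
$r=0$. In the second case $J=\g\otimes p\C[t,t^{-1}]$ kills $V$ for some
polynomial $p$, and we may assume that $p(0)\ne 0$. Take $f=p$ in the proof
above. Then $J$ kills $E$ as well, hence it kills $\phi$. Since $p$ is
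coprime to every power of $t$, we have $I_{t}+J=\g\otimes\C[t,t^{-1}]$. This
space kills $\phi$ and generates $\hat{\g}$, so $W$ is the trivial module
and $V\cong E$.
\end{proof}

\begin{rem}
The factorization theorem of \cite{Li} (Theorem 3.10) also applies to
nonintegrable modules, and the theorem of \cite{DLM} also describes reducible
restricted integrable modules. We neither use nor reprove these further
results.
\end{rem}

\end{document}
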